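# Any order Radau collocation schemes for subdiffusion equations on arbitrary time meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze continuous collocation schemes of arbitrary degree $m$ for the subdiffusion equation $\partial_t^\alpha u+Au=f$, where $0<\alpha<1$ and $A$ is self-adjoint and nonnegative. The collocation points are the right Radau points, so $m=1$ gives the L1 scheme. We prove that the schemes are coercive on every time mesh, with a constant independent of the degree. We then derive pointwise-in-time error bounds that require only an upper bound on the steps. For smooth solutions the error is $O(h^{m+1-\alpha})$ on every mesh. For solutions with the usual $t^\alpha$ singularity it is $O(N^{-\min\{r\alpha,\,m+1-\alpha\}})$ on graded meshes and on all their refinements. The constants do not depend on $A$. For Radau points, this provides the a priori analysis left open by Franz and Kopteva.

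## 1. Introduction

Time stepping for subdiffusion equations has been studied extensively; see [7] for a survey. Solutions typically behave like $t^\alpha$ at the initial time and may change rapidly later on. Schemes of high order that tolerate strongly nonuniform steps are therefore of particular interest.

The theory on nonuniform meshes is most complete for the L1 scheme, of order $2-\alpha$ [10, 11, 18]. Higher orders have been treated scheme by scheme and under restrictions on the mesh. Alikhanov's second order scheme is analyzed in [10], and L2 schemes of order $3-\alpha$ in [9, 17]. The recent L2 error estimate of [16] still assumes a step-ratio condition. Corrected convolution quadratures reach order six on uniform meshes [8]. For a Petrov–Galerkin method of degree $m$ with exact time integration, order $m+(1-\alpha)/2$ was proved on graded meshes in [13].

Continuous collocation extends the L1 scheme to any degree. Franz and Kopteva [2] developed a posteriori error control for it and observed order $m+1-\alpha$ on adaptive meshes. They pointed out that no a priori analysis was known for high-order collocation, and that such an analysis "appears very problematic on reasonably general meshes". Their later papers give sufficient conditions for the existence of the discrete solution, for these schemes in [3] and for a related class in [4]. To our knowledge, the a priori problem has remained open.

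In this paper we solve it for the right Radau points, for every $m\ge1$, every $\alpha\in(0,1)$ and every self-adjoint $A\ge 0$. We prove unique solvability and stability on all meshes (Theorem 3.2). Our main result, Theorem 4.3, extends the pointwise-in-time L1 bounds of Kopteva and Meng [10] to every degree. It needs no lower bound on the steps and no condition on their ratios.

We start from an idea of Cao, Zhang and Zou [1] for one-dimensional finite volume schemes. They pair the flux at each Gauss point with the quadrature weight times the derivative of the trial function. The scheme then becomes a quadrature of a Galerkin form, and its stability follows for all orders at once. We test the collocation equations in the same way. In [1] the quadrature error is a lower order term. Here it is as large as the leading term, and we control it by a convexity argument (Lemma 3.1).

Three other known ideas are used. We write the kernel as a superposition of exponentials [12]. We represent the error through its residual, as in [2]. We localize an energy estimate in the spirit of Nitsche and Schatz [14] and of hole filling [19].

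Section 2 defines the schemes. Section 3 proves coercivity and an energy estimate, and Section 4 proves the pointwise error bounds. Section 5 contains two examples and Section 6 some final remarks.

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $m$, $\alpha$ and the exponents $r,\delta,p$ introduced below. In particular, $C$ is independent of the mesh, of $T$ and of $A$. We write $a\sim b$ if $a\lesssim b\lesssim a$.

## 2. Collocation schemes of any order

Let $\mathcal H$ be a real Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and let $A\ge0$ be self-adjoint in $\mathcal H$. Examples are a symmetric elliptic operator in $L^2(\Omega)$ and its finite element discretizations. We consider
$$
\mathcal Lu:=\partial_t^\alpha u+Au=f\quad\text{on }(0,T],\qquad u(0)=u_0, \tag{2.1}
$$
where
$$
\partial_t^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}u'(s)\,ds .
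$$
For the error estimates we assume that $u\in C([0,T];\mathcal H)\cap C^{m+1}((0,T];\mathcal H)$ and
$$
\|u^{(m+1)}(t)\|\le C_u\,t^{\delta-m-1}\qquad\text{for some }\delta>\alpha/2 . \tag{2.2}
$$
The typical singularity corresponds to $\delta=\alpha$, and a smooth solution to $\delta=m+1$.

Let $0=t_0<\dots<t_N=T$ be any mesh, and set $I_j=(t_{j-1},t_j]$ and $h_j=t_j-t_{j-1}$. The trial space $S^m$ consists of the continuous $\mathcal H$-valued functions that are polynomials of degree at most $m$ on each $I_j$.

Let $L_k$ be the Legendre polynomials and $\omega=L_m-L_{m-1}$. The zeros $-1<\xi_1<\dots<\xi_m=1$ of $\omega$ are the right Radau points. The interpolatory rule $Q$ at these points has positive weights and is exact on $\mathbb P_{2m-2}$ [5]. Note that $\omega\perp\mathbb P_{m-2}$ and that $|\omega|\le|\omega(-1)|=2$ on $[-1,1]$.

We denote by $t_{j,i}$ the images of the $\xi_i$ in $I_j$, and call them nodes. The corresponding rule on $I_j$ is $Q_j$. On $I_j$, let $\mathcal Iw\in\mathbb P_{m-1}$ interpolate $w$ at the nodes, and let $Pw\in\mathbb P_m$ interpolate $w$ at the nodes and at $t_{j-1}$. Since $t_{j,m}=t_j$, we have $Pw\in S^m$ for continuous $w$.

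The scheme is: find $U\in S^m$ with $U(0)=u_0$ and
$$
\mathcal LU(t_{j,i})=f(t_{j,i}),\qquad 1\le j\le N,\quad 1\le i\le m. \tag{2.3}
$$
Following [1], we test with the weighted nodal values of a derivative and define
$$
a_n(V,W)=\sum_{j=1}^nQ_j\langle\mathcal LV,W'\rangle .
$$

Finally, let $d\mu(\lambda)=\pi^{-1}\sin(\pi\alpha)\,\lambda^{\alpha-1}d\lambda$ on $(0,\infty)$. Then $t^{-\alpha}/\Gamma(1-\alpha)=\int e^{-\lambda t}d\mu$, and hence
$$
\partial_t^\alpha w=\int y_\lambda\,d\mu,\qquad y_\lambda(t)=\int_0^te^{-\lambda(t-s)}w'(s)\,ds . \tag{2.4}
$$

## 3. Convergence analysis

### 3.1. Coercivity

We begin with a single exponential on a single interval. We write $\|\cdot\|_{I_j}$ for the norm of $L^2(I_j;\mathcal H)$, and $[F]$ for the increment of $F$ across the interval.

**Lemma 3.1.** *Let $\lambda>0$, and let $y'+\lambda y=v$ on $I_j$, where $v$ is a polynomial of degree at most $m-1$. Put*
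$$
q=\mathcal Iy,\qquad z=y-q,\qquad d=2\lambda\|q\|_{I_j}^2+\|z(t_{j-1})\|^2 .
$$
*Then*
$$
Q_j\langle y,v\rangle\ge\tfrac12\big[\|y\|^2\big]+\tfrac17 d,\qquad \lambda\|y\|_{I_j}^2\le d. \tag{3.1}
$$
*Moreover, for $t\in I_j$,*
$$
\|z(t)\|^2\lesssim d\,\min\{1,(\lambda(t-t_{j-1}))^{-2}\},\qquad \|y(t_j)\|^2\lesssim \frac d{\lambda h_j}, \tag{3.2}
$$
*and*
$$
\lambda h_j^2\|v\|_{I_j}^2\lesssim d\qquad\text{if }\lambda h_j\le1. \tag{3.3}
$$

*Proof.* All statements are quadratic in $y$. By taking components and scaling, we may assume that $y$ is scalar and that the interval is $[-1,1]$. In this proof $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(-1,1)$.

We have $y^{(m)}=Ce^{-\lambda x}$, and after a change of sign $C\ge0$. Write $z=\omega G$. Then $G$ is a positive multiple of the divided difference $y[\xi_1,\dots,\xi_m,x]$. By the Hermite–Genocchi formula, $G$ is a nonnegative combination of functions $e^{-s\lambda x}$ with $0\le s\le1$. So $G$ is nonnegative, nonincreasing and convex. Put $a=G(-1)$ and $G_i=G(\xi_i)$, so that $z(-1)^2=4a^2$.

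Let $\varphi_i=\omega/(x-\xi_i)$. The function $\chi=z'+\lambda z=v-q'-\lambda q$ belongs to $\mathbb P_{m-1}$, and $\chi(\xi_i)=\omega'(\xi_i)G_i$. Hence $\chi=\sum_iG_i\varphi_i$. Dividing this identity by $\omega$ gives
$$
\lambda G(x)=-G'(x)-\sum_{i=1}^mG[\xi_i,x]. \tag{3.4}
$$
At $x=-1$ we obtain
$$
\sum_{i=1}^m\frac{a-G_i}{1+\xi_i}\le\lambda a. \tag{3.5}
$$

By exactness of $Q$, the $\varphi_i$ form an orthogonal basis of $\mathbb P_{m-1}$. Since $\omega\perp\varphi_i'$ and $\omega(1)=0$,
$$
\|\varphi_i\|^2=Q(\omega'\varphi_i)=(\omega',\varphi_i)=[\omega\varphi_i]=\frac4{1+\xi_i}.
$$
Next, $Q(yv)=(q,v)=\lambda\|q\|^2+\frac12[q^2]+(\chi,q)$ and $z(1)=0$. Therefore
$$
Q(yv)-\tfrac12[y^2]=\lambda\|q\|^2+X(q)+\tfrac12z(-1)^2,\qquad X(q):=(\chi,q)+z(-1)q(-1).
$$
On the basis, $X(\varphi_i)=4(G_i-a)/(1+\xi_i)$. Using $0\le a-G_i\le a$ and (3.5), we find
$$
X(q)^2\le\|q\|^2\sum_i\frac{4(a-G_i)^2}{1+\xi_i}\le4\lambda a^2\|q\|^2=\lambda\|q\|^2z(-1)^2 .
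$$
Thus $|X(q)|\le d/(2\sqrt2)$. Since $\frac12-\frac1{2\sqrt2}>\frac17$, the first inequality in (3.1) follows.

For the second one, note that $(\omega,\varphi_i)=-(L_{m-1},\varphi_i)<0$. Hence
$$
\lambda\|z\|^2-\tfrac12z(-1)^2=(\chi,z)=\sum_iG_i\Big(\int_{-1}^1\omega^2\,G[\xi_i,x]\,dx+G_i(\omega,\varphi_i)\Big)\le0,
$$
and so $\lambda\|y\|^2\le2\lambda\|q\|^2+2\lambda\|z\|^2\le d$.

By convexity, each of the $m+1$ terms on the right of (3.4) is at most $-G[-1,x]\le a/(1+x)$. So
$$
G(x)\le a\min\Big\{1,\frac{m+1}{\lambda(1+x)}\Big\},
$$
which gives the bound for $z$. The bound for $y(1)=q(1)$ is an inverse inequality. Finally, (3.3) follows from $v=q'+\lambda q+\chi$ and $\|\chi\|\lesssim a$. ∎

We also need the polynomial counterpart of (3.1). If $V$ has degree at most $m$ on $I_j$, then $\zeta=V-\mathcal IV$ is a multiple of the transplanted $\omega$. Therefore $\int_{I_j}\langle\zeta,V'\rangle=\int_{I_j}\langle\zeta,\zeta'\rangle$, and
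$$
Q_j\langle V,V'\rangle=\int_{I_j}\langle V-\zeta,V'\rangle\,dt=\tfrac12\big[\|V\|^2\big]+\tfrac12\|\zeta(t_{j-1})\|^2. \tag{3.6}
$$

**Theorem 3.2.** *On every mesh and for every $m$, each $V\in S^m$ with values in $D(A)$ satisfies*
$$
a_n(V,V)\ge\frac17\int_0^{t_n}\langle\partial_t^\alpha V,V'\rangle\,dt+\frac12\|A^{1/2}V(t_n)\|^2-\frac12\|A^{1/2}V(0)\|^2. \tag{3.7}
$$
*The integral is positive unless $V$ is constant on $[0,t_n]$. Consequently, (2.3) has a unique solution with nodal values in $D(A)$. If $f=0$, then $\|U(t_n)\|\le\|u_0\|$ for all $n$.*

*Proof.* Let $y_\lambda$ be given by (2.4) with $w=V$. Since $y_\lambda'+\lambda y_\lambda=V'$,
$$
\int_0^{t_n}\langle y_\lambda,V'\rangle\,dt=\tfrac12\|y_\lambda(t_n)\|^2+\lambda\int_0^{t_n}\|y_\lambda\|^2dt .
$$
This is positive unless $V'=0$. By (3.1), $\sum_{j\le n}Q_j\langle y_\lambda,V'\rangle$ is at least one seventh of it. We integrate with respect to $\mu$ and add (3.6), applied to $A^{1/2}V$. This gives (3.7).

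On step $j$, the scheme is a system $(M_j+A)\mathbf U=\mathbf F$ for the $m$ nodal values, where $M_j$ is a real $m\times m$ matrix and $\mathbf F\in\mathcal H^m$. Applied with a scalar $A=\kappa\ge0$, (3.7) shows that $M_j+\kappa$ is invertible. By continuity, $(1+\kappa)(M_j+\kappa)^{-1}$ is bounded for $\kappa\ge 0$. Unique solvability follows from the spectral theorem.

For $f=0$ and scalar $A=\kappa$, (3.7) gives $|U(t_n)|\le|u_0|$ if $\kappa>0$, and $U=u_0$ if $\kappa=0$. The spectral theorem again completes the proof. ∎

### 3.2. Energy norm error estimate

The spectral projections of $A$ commute with (2.1) and (2.3), and our constants do not depend on $A$. We may therefore assume in all remaining proofs that $A$ is bounded, and pass to the limit at the end.

We call $w$ *admissible* if it is absolutely continuous, $w'$ is continuous on each $I_j$, and
$$
b_j(w):=\sup_{t\in I_j}\,(t-t_{j-1})^{1-\alpha/2}\|(w-Pw)'(t)\|<\infty\qquad\text{for all }j.
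$$

**Lemma 3.3.** *Let $1\le k\le m$, and let $w$ be continuous on $\bar I_j$ and of class $C^{k+1}$ on $I_j$. Then*
$$
b_j(w)^2\lesssim\int_{I_j}(t-t_{j-1})^{2k+1-\alpha}\|w^{(k+1)}(t)\|^2dt. \tag{3.8}
$$

*Proof.* Take $t_{j-1}=0$ and denote the right side by $R^2$. Let $\pi_k$ be the Taylor polynomial of $w$ of degree $k$ at $t_j$. By the Cauchy–Schwarz inequality,
$$
\|(w-\pi_k)'(t)\|\le\int_t^{h_j}s^{k-1}\|w^{(k+1)}(s)\|\,ds\lesssim R\,t^{\alpha/2-1}.
$$
Hence $\|(P(w-\pi_k))'\|\lesssim h_j^{-1}\int_{I_j}\|(w-\pi_k)'\|\lesssim Rh_j^{\alpha/2-1}$. Since $P\pi_k=\pi_k$, the claim follows. ∎

We measure the residual of an admissible $w$ in a norm that damps the stiff components. For $t\in I_j$, set
$$
\gamma_w(t)=\big\|(1+(t_j-t)^\alpha A)^{-1}\mathcal Lw(t)\big\|,\qquad \nu_j(w)=\int_{I_j}(t_j-t)^{\alpha-1}\gamma_w(t)^2\,dt .
$$

**Theorem 3.4.** *Let $w$ be admissible and zero on $[0,t_l]$, where $l\ge0$. Suppose that $\mathcal Lw$ vanishes at all nodes in $(t_l,t_n]$. Then*
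$$
\|A^{1/2}w(t_n)\|^2+\sum_{j=l+1}^n\Big(\nu_j(w)+h_j^{-\alpha}\Big(\int_{I_j}\|w'\|\,dt\Big)^2\Big)\lesssim\sum_{j=l+1}^nb_j(w)^2. \tag{3.9}
$$

*Proof.* Let $y_\lambda$ be given by (2.4), and put
$$
S_j=\frac12\int\|y_\lambda(t_j)\|^2d\mu+\frac12\|A^{1/2}w(t_j)\|^2 .
$$
Then $S_l=0$. Fix $j$ with $l<j\le n$ and $S_{j-1}<\infty$. On $I_j$ we abbreviate
$$
h=h_j,\quad b=b_j(w),\quad \sigma=t-t_{j-1},\quad v=(Pw)',\quad \eta=w-Pw,\quad \zeta=Pw-\mathcal IPw .
$$

*Step 1: splitting.* Write $y_\lambda=\hat y_\lambda+y^0_\lambda$, where
$$
y_\lambda^0(t)=\int_{t_{j-1}}^te^{-\lambda(t-s)}\eta'(s)\,ds .
$$
Then $\hat y_\lambda'+\lambda\hat y_\lambda=v$ and $\hat y_\lambda(t_{j-1})=y_\lambda(t_{j-1})$. Let $z_\lambda$ and $d_\lambda$ be the quantities of Lemma 3.1 for $\hat y_\lambda$, and define
$$
D=\int d_\lambda\,d\mu+\|A^{1/2}\zeta(t_{j-1})\|^2 .
$$
This is finite by (3.1), because $S_{j-1}<\infty$. Integrating (3.3) over $\lambda<1/h$ gives
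$$
h^{1-\alpha}\|v\|_{I_j}^2\lesssim D. \tag{3.10}
$$
Let $\rho=\int y_\lambda^0\,d\mu$. Since $\|\eta'\|\le b\sigma^{\alpha/2-1}$, a Beta integral gives $\|\rho(t)\|\lesssim b\sigma^{-\alpha/2}$. On $I_j$ we have
$$
\mathcal Lw=\int\hat y_\lambda\,d\mu+\rho+APw+A\eta. \tag{3.11}
$$

*Step 2: dissipation.* Both $\mathcal Lw$ and $\eta$ vanish at the nodes. We test (3.11) with $v$ under $Q_j$, and use (3.1), (3.6) and (3.10). This yields
$$
\frac12\int\|\hat y_\lambda(t_j)\|^2d\mu+\frac12\|A^{1/2}w(t_j)\|^2-S_{j-1}+\frac D7\le|Q_j\langle\rho,v\rangle|\lesssim bD^{1/2}.
$$
We now replace $\hat y_\lambda$ by $y_\lambda$. We have
$$
\|y_\lambda^0(t_j)\|\lesssim b\,h^{\alpha/2}\min\{\lambda h,(\lambda h)^{-1}\}.
$$
For $\lambda h\le1$ this follows from $\int_{I_j}\eta'=0$. For $\lambda h>1$ it follows by splitting the integral at the midpoint of $I_j$. Consequently,
$$
\int\big(1+(\lambda h)^{-1}\big)\|y_\lambda^0(t_j)\|^2d\mu\lesssim b^2 .
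$$
Together with the second bound in (3.2), this gives
$$
\int\Big|\,\|y_\lambda(t_j)\|^2-\|\hat y_\lambda(t_j)\|^2\Big|\,d\mu\lesssim bD^{1/2}+b^2 .
$$
By Young's inequality,
$$
S_j-S_{j-1}+\tfrac18D\le Cb^2. \tag{3.12}
$$
In particular $S_j<\infty$, so (3.12) holds for all $l<j\le n$ by induction.

*Step 3: the residual.* Since $\mathcal I\mathcal Lw=0$, applying $1-\mathcal I$ to (3.11) gives
$$
\mathcal Lw=\int z_\lambda\,d\mu+(\rho-\mathcal I\rho)+A\zeta+A\eta .
$$
By (3.2) and the Cauchy–Schwarz inequality, the first term has norm $\lesssim D^{1/2}\sigma^{-\alpha/2}$. The second has norm $\lesssim b\sigma^{-\alpha/2}$.

Put $\theta=t_j-t$. Both $\zeta$ and $\eta$ vanish at $t_j$, so
$$
\|A^{1/2}\zeta(t)\|\lesssim D^{1/2}\,\theta/h,\qquad \|\eta(t)\|\lesssim b\,(h^{\alpha/2}-\sigma^{\alpha/2})\le b\,h^{\alpha/2}\,\theta/h .
$$
The operators $(1+\theta^\alpha A)^{-1}A^{1/2}$ and $(1+\theta^\alpha A)^{-1}A$ have norms at most $\theta^{-\alpha/2}$ and $\theta^{-\alpha}$, respectively. Altogether,
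$$
\gamma_w(t)\lesssim(D^{1/2}+b)\,\sigma^{-\alpha/2},\qquad\text{so}\qquad \nu_j(w)\lesssim D+b^2 .
$$
By (3.10), also $\int_{I_j}\|w'\|\lesssim h^{\alpha/2}(D^{1/2}+b)$. Summing (3.12) over $j$ proves (3.9). ∎

The error $e=u-U$ satisfies the hypotheses with $l=0$, and $b_j(e)=b_j(u)$. Lemma 3.3 thus gives the following bound.

**Corollary 3.5.** *Under (2.2), on every mesh,*
$$
\|A^{1/2}(u-U)(t_n)\|^2\lesssim\sum_{j=1}^n\int_{I_j}(t-t_{j-1})^{2m+1-\alpha}\|u^{(m+1)}(t)\|^2dt .
$$

For smooth $u$ this is of order $m+(1-\alpha)/2$. To reach order $m+1-\alpha$ in $\mathcal H$, we localize Theorem 3.4 in time.

## 4. Pointwise error estimates

We assume that, for some $r\ge1$ and $\tau>0$,
$$
t_j^{1/r}-t_{j-1}^{1/r}\le\tau^{1/r}\qquad\text{for all }j. \tag{4.1}
$$
Every mesh satisfies (4.1) with $r=1$ and $\tau=\max_jh_j$. The graded mesh $t_j=T(j/N)^r$ and all its refinements satisfy it with $\tau=TN^{-r}$.

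We first recall the solution operator [7]. It is
$$
E(t)=\frac1{2\pi i}\int_{\mathcal C} e^{zt}(z^\alpha+A)^{-1}dz,
$$
where $\mathcal C$ consists of the arc $|z|=1/t$, $|\arg z|\le3\pi/4$, and the two rays $\arg z=\pm3\pi/4$, $|z|\ge1/t$. On $\mathcal C$ we have $|z^\alpha+\kappa|\gtrsim t^{-\alpha}+\kappa$ for all $\kappa\ge0$. Hence, for each fixed $k\ge0$,
$$
\|E^{(k)}(t)(1+t^\alpha A)\|\lesssim t^{\alpha-1-k}. \tag{4.2}
$$
An absolutely continuous $w$ with $w(0)=0$ satisfies $\mathcal Lw=\phi$ almost everywhere if and only if $w=E*\phi$.

Put $g=\mathcal Le$ and $\gamma=\gamma_e$, so that $e=E*g$. By (4.2),
$$
\|E^{(k)}(t-s)g(s)\|\lesssim(t-s)^{\alpha-1-k}\gamma(s)\qquad\text{for }s\in I_j,\ t\ge t_j,\ t>s. \tag{4.3}
$$

Next we group the steps into blocks. To avoid a short last block, we continue the mesh to infinity subject to (4.1). For $t>T$ we set $u(t)=u(T)$ and $f=\mathcal Lu$. This does not change $U$ on $[0,T]$, and $b_j(u)=0$ on the new intervals.

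Let $T_0=0$, and let $T_k$ be the largest mesh point not exceeding $\tau(2k)^r$. By (4.1), $T_k>\tau(2k-1)^r$. With $\Delta_k=(T_{k-1},T_k]$ and $H_k=T_k-T_{k-1}$, it follows that
$$
T_k\sim\tau k^r,\qquad H_k\sim\tau k^{r-1},\qquad T_l-T_i\sim(l-i)H_l\quad(0\le i<l). \tag{4.4}
$$
Define
$$
B_k^2=H_k^{-\alpha}\sum_{I_j\subset\Delta_k}b_j(u)^2,\qquad Y_k^2=H_k^{-\alpha}\sum_{I_j\subset\Delta_k}\nu_j(e),
$$
and
$$
W_0=0,\qquad W_l=\sum_{i=1}^l(i/l)^{r-1}(l+1-i)^{\alpha-5/2}\,Y_i .
$$
The $Y_k$ are finite by Theorem 3.4. For every mesh point $t_n\in\Delta_k$, the definition of $\nu_j$ gives
$$
\int_{T_{k-1}}^{t_n}(t_n-s)^{\alpha-1}\gamma(s)^2ds\le H_k^\alpha Y_k^2 . \tag{4.5}
$$
By the Cauchy–Schwarz inequality,
$$
\int_{T_{k-1}}^{t_n}(t_n-s)^{\alpha-1}\gamma(s)\,ds\lesssim H_k^\alpha Y_k,\qquad\int_{\Delta_k}\gamma(s)\,ds\le H_kY_k. \tag{4.6}
$$

We restart the error at $T_l$ by removing the effect of the earlier residual:
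$$
w_l(t)=\int_0^{\min\{t,T_l\}}E(t-s)g(s)\,ds,\qquad e_l=e-w_l .
$$
In particular, $e_0=e$.

**Lemma 4.1.** *For $l\ge1$, the function $e_l$ is admissible, vanishes on $[0,T_l]$, and satisfies $\mathcal Le_l=g$ for $t>T_l$. If $l<n\le2l$, then*
$$
\sum_{I_j\subset(T_l,T_n]}b_j(e_l)^2\lesssim H_l^\alpha\Big(\sum_{k=l+1}^nB_k^2+W_l^2\Big). \tag{4.7}
$$
*Consequently,*
$$
\sum_{k=l+1}^nY_k^2\lesssim\sum_{k=l+1}^nB_k^2+W_l^2. \tag{4.8}
$$

*Proof.* The function $w_l$ equals $e$ on $[0,T_l]$ and is smooth for $t>T_l$. It is continuous at $T_l$ by (4.3), (4.6) and dominated convergence. For $x>0$, (4.3) gives
$$
\|w_l''(T_l+x)\|\lesssim\sum_{i=1}^lF_i(x),\qquad F_i(x)=\int_{\Delta_i}(x+T_l-s)^{\alpha-3}\gamma(s)\,ds .
$$
All steps in $(T_l,T_n]$ are $\lesssim H_l$. So Lemma 3.3 with $k=1$ yields
$$
\Big(\sum_{I_j\subset(T_l,T_n]}b_j(w_l)^2\Big)^{1/2}\lesssim\sum_{i=1}^l\Big(\int_0^\infty\min\{x,H_l\}^{3-\alpha}F_i(x)^2dx\Big)^{1/2}. \tag{4.9}
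$$

Consider first $i=l$, and put $y=T_l-s$. Since
$$
x^{(3-\alpha)/2}\,y^{(1-\alpha)/2}\,(x+y)^{\alpha-3}\le(x+y)^{-1},
$$
Hilbert's inequality [6] and (4.5) give
$$
\int_0^\infty x^{3-\alpha}F_l(x)^2dx\le\pi^2\int_{\Delta_l}(T_l-s)^{\alpha-1}\gamma(s)^2ds\le\pi^2H_l^\alpha Y_l^2 .
$$
For $i<l$, (4.6) gives $F_i(x)\le(x+T_l-T_i)^{\alpha-3}H_iY_i$. By (4.4), the $i$th term of (4.9) is then
$$
\lesssim H_l^{(3-\alpha)/2}(T_l-T_i)^{\alpha-5/2}H_iY_i\sim H_l^{\alpha/2}(i/l)^{r-1}(l+1-i)^{\alpha-5/2}Y_i .
$$
So the left side of (4.9) is $\lesssim H_l^{\alpha/2}W_l$.

In particular, $w_l'$ is integrable near $T_l$, so $w_l$ is admissible. Hence $\mathcal Lw_l=0$ almost everywhere for $t>T_l$, and everywhere there by continuity. Since $b_j(e_l)\le b_j(u)+b_j(w_l)$, we obtain (4.7).

Finally, $g$ vanishes at the nodes, so Theorem 3.4 applies to $e_l$. As $\nu_j(e_l)=\nu_j(e)$ beyond $T_l$, this gives (4.8). ∎

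The left side of (4.8) is a sum over many blocks, while $W_l$ is only a weighted average of earlier ones. This allows us to absorb $W_l$.

**Lemma 4.2.** *Let $p\le r+\frac14$, and suppose that $B_k\le Bk^{-p}$ for all $k$. Then $Y_k+W_k\lesssim Bk^{-p}$ for all $k$.*

*Proof.* Put $Z_k=k^pY_k$, and $Z_k=0$ for $k\le0$. Then
$$
l^pW_l\le\sum_{i\le l}(l/i)^{5/4}(l+1-i)^{-3/2}Z_i .
$$
The coefficient of $Z_i$ is $\lesssim(l+1-i)^{-3/2}$ for $i\ge l/2$, and $\lesssim l^{-1/4}i^{-5/4}$ for $i<l/2$. Therefore
$$
(l^pW_l)^2\lesssim\sum_{i\ge0}(i+1)^{-3/2}Z_{l-i}^2+l^{-1/2}\max_{i\le l}Z_i^2. \tag{4.10}
$$

Fix positive integers $K$ and $L$, and let
$$
\Theta=\max_{n\le K}\sum_{k=n-L+1}^nZ_k^2 .
$$
Let $n$ attain this maximum. If $n\le4L$, then Theorem 3.4 with $l=0$ and (4.4) give $\Theta\le C(L)B^2$.

Suppose that $n>4L$. Each of the $L$ integers $l$ with $n-2L<l\le n-L$ satisfies $l>2L$ and $n\le2l$. For each of them, (4.8) gives
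$$
\Theta\lesssim LB^2+(l^pW_l)^2 .
$$
We insert (4.10) and average over $l$. For fixed $i$ we have $\sum_lZ_{l-i}^2\le\Theta$, and every $Z_i^2$ with $i\le K$ is at most $\Theta$. Hence
$$
\Theta\le CLB^2+C(L^{-1}+L^{-1/2})\,\Theta,
$$
with $C$ independent of $K$ and $L$.

Choosing $L$ large enough, we get $\Theta\lesssim B^2$ in both cases, uniformly in $K$. This bounds $Y_k$, and (4.10) then bounds $W_k$. ∎

We can now prove the main result.

**Theorem 4.3.** *Let $m\ge1$ and $0<\alpha<1$, and assume (2.2) and (4.1). Put*
$$
r_*=\frac{m+1-\alpha}{1+\delta-\alpha},\qquad \bar t=\max\{t,\tau\}.
$$
*Then, for all $t\in(0,T]$,*
$$
\|(u-U)(t)\|\lesssim C_u\times
\begin{cases}
\tau^{1+\delta-\alpha}\,\bar t^{\,\alpha-1}, & r<r_*,\\[2pt]
\tau^{1+\delta-\alpha}\,\bar t^{\,\alpha-1}\big(1+\ln(\bar t/\tau)\big), & r=r_*,\\[2pt]
\tau^{(m+1-\alpha)/r}\,\bar t^{\,\delta-(m+1-\alpha)/r}, & r>r_*.
\end{cases} \tag{4.11}
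$$

*Proof.* We may take $C_u=1$. By Lemma 3.3 with $k=m$,
$$
H_k^\alpha B_k^2\lesssim\int_{\Delta_k}\min\{t,H_k\}^{2m+1-\alpha}\,t^{2\delta-2m-2}dt\lesssim H_k^{2m+2-\alpha}\,T_k^{2\delta-2m-2}.
$$
For the first block this uses $\delta>\alpha/2$. Thus
$$
B_k\lesssim\tau^{\delta-\alpha}k^{-p_*},\qquad p_*=m+1-\alpha-r(\delta-\alpha).
$$
With $p=\min\{p_*,r+\frac14\}$, Lemma 4.2 gives
$$
B_k+Y_k+W_{k-1}\lesssim\tau^{\delta-\alpha}k^{-p}. \tag{4.12}
$$

Let $t\in I_j\subset\Delta_k$. We split
$$
\|e(t)\|\le\|w_{k-1}(t)\|+\|e_{k-1}(t_{j-1})\|+\int_{I_j}\|e_{k-1}'\|\,ds .
$$
By (4.3), (4.4) and (4.6),
$$
\|w_{k-1}(t)\|\lesssim\int_0^{T_{k-1}}(T_{k-1}-s)^{\alpha-1}\gamma(s)\,ds\lesssim H_k^\alpha\sum_{i<k}(i/k)^{r-1}(k+1-i)^{\alpha-1}Y_i .
$$
The same estimates give
$$
\|e_{k-1}(t_{j-1})\|=\Big\|\int_{T_{k-1}}^{t_{j-1}}E(t_{j-1}-s)g(s)\,ds\Big\|\lesssim H_k^\alpha Y_k .
$$
For the third term we apply Theorem 3.4 to $e_{k-1}$. Using (4.7) if $k\ge2$, and the definition of $B_1$ if $k=1$, we obtain
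$$
\int_{I_j}\|e_{k-1}'\|\,ds\lesssim H_k^\alpha(B_k+W_{k-1}).
$$

We insert (4.12) and treat $i\le k/2$ and $i>k/2$ separately. This yields
$$
\|e(t)\|\lesssim\tau^{\delta-\alpha}H_k^\alpha\sum_{i\le k}(i/k)^{r-1}(k+1-i)^{\alpha-1}i^{-p}\lesssim\tau^\delta k^{r(\alpha-1)}\sum_{i\le k}i^{\,r-1-p}.
$$
If $r<r_*$, then $p>r$ and the last sum is bounded. If $r=r_*$, then $p=r$ and the sum is at most $1+\ln k$. If $r>r_*$, then $p=p_*<r$ and the sum is $\lesssim k^{r-p_*}$. Since $k^r\sim\bar t/\tau$, we arrive at (4.11). ∎

**Corollary 4.4.** *The following bounds hold for every $m\ge1$.*

*(i) If $u\in C^{m+1}([0,T];\mathcal H)$, then on every mesh, with $h=\max_jh_j$,*
$$
\max_{[0,T]}\|u-U\|\lesssim T^\alpha h^{m+1-\alpha}\max_{[0,T]}\|u^{(m+1)}\| .
$$

*(ii) If (2.2) holds, then on the graded mesh $t_j=T(j/N)^r$ and on each of its refinements,*
$$
\max_{[0,T]}\|u-U\|\lesssim C_uT^\delta N^{-\min\{r\delta,\;m+1-\alpha\}} .
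$$
*If $r>r_*$, the error at $t=T$ is $\lesssim C_uT^\delta N^{-(m+1-\alpha)}$.*

*Proof.* For (i), take $\delta=m+1$, $r=1$ and $\tau=h$, so that $r>r_*$. For (ii), take $\tau=TN^{-r}$ and maximize (4.11) over $t$, or evaluate it at $t=T$. ∎

**Remark 4.5.** For $m=1$ and $\delta=\alpha$, the three cases of (4.11) are the L1 bounds of [10]. For general $m$, the exponent $m+1-\alpha$ is the order of the truncation error. The exponent $r\delta$ cannot be improved in general: for noninteger $\delta$, the uniform distance from $t^\delta$ to $\mathbb P_m$ on $[0,\tau]$ is a positive multiple of $\tau^\delta$.

## 5. Examples

Both examples are analytical. The first verifies the regularity assumption in a standard situation. The second shows that the collocation points cannot be chosen freely.

*Example 1.* Let $f=0$ and $u_0\in D(A^\kappa)$ with $\frac12<\kappa\le1$. Then $u'=-AEu_0$. By (4.2), assumption (2.2) holds with $\delta=\kappa\alpha$ and $C_u\lesssim\|A^\kappa u_0\|$. For $\kappa=1$ and $r\ge(m+1-\alpha)/\alpha$, Corollary 4.4 gives
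$$
\max_{[0,T]}\|u-U\|\lesssim T^\alpha N^{-(m+1-\alpha)}\|Au_0\| .
$$
If $A$ is a finite element operator, the constant is independent of the spatial mesh.

*Example 2.* Let $m=3$, $A=0$, $u_0=0$ and $t_n=n$. We collocate at the points $n+c_i$, where $(c_1,c_2,c_3)=(\varepsilon,2\varepsilon,1)$. With $\beta=1-\alpha$,
$$
\partial_t^\alpha U=\sum_{n\ge0}\sum_{k=0}^2a_{n,k}\,(t-n)_+^{\beta+k},
$$
where $a_{n,k}$ is a fixed multiple of the jump of $U^{(k+1)}$ at $n$. In terms of generating functions, the scheme reads
$$
\Phi(z)\hat a(z)=\hat f(z),\qquad \Phi_{ik}(z)=\sum_{n\ge0}z^n(n+c_i)^{\beta+k}.
$$

Subtract $z$ times the third row from the first two, and put $z=\varepsilon^\beta x$. As $\varepsilon\to0$, the entries of the first two rows are
$$
c_i^{\beta+k}+(\beta+k)\,c_i\,\varepsilon^\beta x+o(\varepsilon^{1+\beta}),
$$
and the third row tends to $(1,1,1)$. It follows that
$$
\varepsilon^{-1-2\beta}\det\Phi(\varepsilon^\beta x)\longrightarrow2^\beta-(2-2^\beta)x .
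$$
The limit changes sign for $x>0$. So for small $\varepsilon$, $\det\Phi$ has a zero in $(0,1)$.

Now let $f$ be a smooth bump that equals one at $c_i$ and is supported away from $0$ and from the other collocation points. Then $\hat f$ is the $i$th unit vector, and $u$ and $u^{(4)}$ are bounded. If $U$ grew subexponentially for all three choices of $i$, each $\hat a$ would be analytic in the unit disk, and $\Phi$ would be invertible there. Hence, for some $i$, the error grows exponentially along a subsequence. Corollary 4.4(i) therefore fails for these points, for every $\alpha\in(0,1)$.

## 6. Concluding remarks

We have given one a priori analysis for Radau collocation schemes of all degrees. Testing with the derivative of the trial function makes the schemes coercive on every mesh. Restarting the error then turns this global estimate into pointwise bounds of the form known for the L1 scheme. These bounds remain valid when mesh points are inserted anywhere, which is the situation created by adaptive refinement.

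Some questions remain. Our proof uses the Radau points and a self-adjoint, time-independent $A$. It does not cover the equidistant points used in the experiments of [2], convection terms, or singularities with $\delta\le\alpha/2$. We also have not proved a lower bound of order $m+1-\alpha$ for $m\ge2$.
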